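\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mean}[1]{\langle #1 \rangle}

\title{Critical sets of bounded functions\\ on multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of D.~Kraus, bounded analytic functions on the unit disk have the same critical sets as Blaschke products, namely the zero sets of the Bergman space $A^2_1$. Kraus and O.~Roth left the multiply connected case open, since the maps produced by Liouville's theorem are then multivalued. We prove the theorem on every finite bordered Riemann surface. In particular, such a surface carries a Blaschke product without critical points. In infinite connectivity, the theorem is false: on a self-similar circle domain, a subset of a critical set need not be a critical set. We also construct a Cantor set of positive analytic capacity such that every non-constant bounded analytic function on its complement has infinitely many critical points.
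\end{abstract}

\section{Introduction}

The {\em critical set} of a non-constant holomorphic function $f$ on a Riemann surface is the zero set of $df$. Zero sets are always counted with multiplicity, and when we prescribe one, we allow no other zeros. If no bound is imposed on $f$, there is nothing to characterize. Gunning and Narasimhan \cite{GN} showed that every open Riemann surface carries a function without critical points, and Kusunoki and Sainouchi \cite{KS} showed that every closed discrete set with multiplicities is a critical set.

For bounded functions, the question has been studied on the unit disk, beginning with the work of Heins \cite{heins}. Let $A^2_1$ be the space of holomorphic functions with $\int_{\D} |H|^2 (1-|z|) \, dA < \infty$. The main result is due to Kraus \cite{kraus}:

\begin{theorem}[Kraus]
\label{kraus-thm}
On the unit disk, the critical sets of Blaschke products, the critical sets of bounded analytic functions and the zero sets of $A^2_1$ are the same.
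\end{theorem}

The Riemann mapping theorem carries this to simply connected domains. In their survey \cite{KR-survey}, Kraus and Roth point out that the method goes no further, and describe the critical sets of bounded functions on multiply connected domains as ``much more difficult to fathom.'' In this paper, we show that Theorem \ref{kraus-thm} holds in finite connectivity and fails in infinite connectivity.

\subsection{Finite bordered surfaces}

Let $R$ be a Riemann surface with Green's function $G$, and let $\pi : \D \to R$ be a universal covering map with $\pi(0) = z_0$. We write $A^2_1(R)$ for the space of holomorphic 1-forms $\omega$ with
$$
\int_R G(\cdot, z_0) \, |\omega|^2 < \infty.
$$
Since $G$ is obtained by summing the Green's function of the disk over the deck group, this says that $\pi^* \omega = H \, dz$ with $H \in A^2_1$. A {\em Blaschke product on $R$} is a single-valued function $B : R \to \D$ such that $B \circ \pi$ is a Blaschke product.

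By a {\em finite bordered surface}, we mean the interior of a compact Riemann surface with non-empty boundary. Up to conformal equivalence, this includes all finitely connected plane domains without point boundary components, other than $\C$.

\begin{theorem}
\label{finite-thm}
Let $R$ be a finite bordered surface and $C \subset R$ a closed discrete set with multiplicities. The following are equivalent:
\begin{enumerate}
\item[\rm (a)] $C$ is the critical set of a Blaschke product on $R$.
\item[\rm (b)] $C$ is the critical set of a bounded analytic function on $R$.
\item[\rm (c)] $C$ is the zero set of a form in $A^2_1(R)$.
\item[\rm (d)] $\pi^{-1}(C)$ is the zero set of a function in $A^2_1$.
\end{enumerate}
In this case, every holomorphic function on $R$ with critical set $C$ is a locally uniform limit of functions $a_n B_n + b$, where $a_n, b$ are constants and the $B_n$ are Blaschke products with critical set $C$.
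\end{theorem}

Ahlfors \cite{ahlfors} proved that $R$ admits a proper holomorphic map onto the disk. Such a map must be branched unless $R$ is itself a disk. Taking $C = \emptyset$, we see that branching can be avoided at the price of infinite degree:

\begin{corollary}
Every finite bordered surface carries a Blaschke product without critical points.
\end{corollary}

\subsection{Domains of infinite connectivity}

A subset of a zero set of $A^2_1$ is again a zero set \cite{horowitz}. On a finite bordered surface, one can therefore discard any of the critical points of a bounded function. This breaks down on one of the simplest infinitely connected domains, of the type studied by Zalcman \cite{zalcman}:
\begin{equation}
\label{eq:omega}
\Omega = \D \setminus \Bigl ( \{0\} \cup \bigcup_{n \ge 0} 2^{-n} K \Bigr ), \qquad K = \{ |z - 3/4| \le 1/8 \}.
\end{equation}

\begin{theorem}
\label{zalcman-thm}
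There is a bounded analytic function $\phi \not\equiv 0$ on $\Omega$ whose zero set $C$ is not the critical set of any bounded analytic function on $\Omega$.
\end{theorem}

The set $C$ satisfies (c) and (d), since $\phi \, dz \in A^2_1(\Omega)$, and it is contained in the critical set of $\phi^2$. Hence no condition which passes to subsets can describe the critical sets on $\Omega$.

On other domains, even the empty set fails to be a critical set. Ahlfors and Beurling \cite{AB} found compact sets whose complements carry non-constant bounded analytic functions but no bounded univalent ones. We show that ``univalent'' may be replaced by ``locally univalent'':

\begin{theorem}
\label{cantor-thm}
There is a Cantor set $E \subset \C$ such that $\C \setminus E$ carries non-constant bounded analytic functions, and each of them has infinitely many critical points.
\end{theorem}

Thus the Gunning--Narasimhan theorem has no analogue for bounded functions, even on plane domains. For comparison, Forstneri\v{c} and Ohsawa \cite{FO} proved an analogue for functions of finite order on once-punctured compact surfaces.

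\subsection{Liouville's theorem and monodromy}

Let $\lambda_\D = \frac{2|dz|}{1-|z|^2}$ be the Poincar\'e metric. If $H \not\equiv 0$ is holomorphic on the disk and $u$ solves the Gauss curvature equation
\begin{equation}
\label{eq:gce}
\Delta u = |H|^2 e^{2u},
\end{equation}
then Liouville's theorem, in the form given in \cite{KR-liouville}, says that
\begin{equation}
\label{eq:liouville}
|H| e^{u} = \frac{2|F'|}{1-|F|^2}
\end{equation}
for a holomorphic map $F : \D \to \D$, unique up to post-composition with $\aut(\D)$. We call $F$ the {\em Liouville map} of $u$. Its critical set is the zero set of $H$.

On a surface $R$, this construction gives a map with monodromy in $\aut(\D)$. Kraus obtains her Blaschke product from the maximal solution of (\ref{eq:gce}), which leaves no freedom to remove the monodromy: for $C = \emptyset$, it produces $\pi^{-1}$. We use the canonical solutions of Ivrii \cite{ivrii} instead. Their Liouville maps are inner, and they change when $H$ is multiplied by a singular inner function. By placing many heavy atoms on $\partial R$, we make the metric $|H|e^u$ very small inside $R$, and by tuning the masses, we control its shape. The monodromy then becomes a perturbation of a period map, and Brouwer's theorem provides a choice of masses for which it is trivial.

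\section{Background in PDE}
\label{sec:background}

We say that a continuous conformal pseudometric $\lambda$ has {\em curvature at most $-1$} if $\Delta \log \lambda \ge \lambda^2$ in the sense of distributions. This class is closed under taking maxima. We will use the following result of Heins \cite[\S\S 12--13]{heins}, see also \cite[Section 2]{kraus}:

\begin{theorem}
\label{perron}
If some pseudometric on $\D$ of curvature at most $-1$ has zero set $C$, then there is a largest such pseudometric. It has curvature $-1$ away from $C$, and equals $F^* \lambda_\D$ for a map $F : \D \to \D$ with critical set $C$.
\end{theorem}

For a measure $\sigma$, we write $G[\sigma](z) = \frac{1}{2\pi} \int G(z, \zeta) \, d\sigma(\zeta)$, so that $\Delta G[\sigma] = -\sigma$. The first part of the next theorem goes back to \cite{kraus}. We quote it from \cite[Theorems 2.1 and 3.1]{ivrii}. For more on these solutions, see \cite{ivrii2}.

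\begin{theorem}
\label{canonical}
Let $H \in A^2_1 \setminus \{0\}$. For each $n \in \mathbb{R}$, the equation {\rm (\ref{eq:gce})} has a unique solution with boundary values $n$, that is, with
$$
u_n = n - G \bigl [ |H|^2 e^{2u_n} \bigr ].
$$
As $n \to \infty$, the $u_n$ increase to a solution, called the {\em canonical solution}. Its Liouville map is an inner function.
\end{theorem}

From now until the end of Section \ref{sec:finite}, $R$ is a finite bordered surface and $g = G(\cdot, z_0)$. Near $\partial R$, we use the conformal coordinate $z = x + iy$, where $y = g$. It identifies a collar with $\partial R \times [0, y_0]$, and makes $\partial R$ a union of circles of total length $2\pi$. For points on different circles, we set $|x - \xi| = 1$. The harmonic measure of $R_y = \{ g > y \}$ at $z_0$ is $dx/2\pi$, and we write
$$
\mean{u}_y = \frac{1}{2\pi} \int_{\partial R} u(x+iy) \, dx.
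$$
Let $k_y(z, x)$ be the Poisson kernel of $R_y$ with respect to $dx / 2\pi$, and let $k = k_0$. For $z$ in a compact set and small $y \ge 0$, the kernel is smooth in $(z,x,y)$. In the collar, we have the standard estimates
\begin{equation}
\label{eq:kernel}
k(x+iy, \xi) \asymp \frac{y}{y^2 + |x - \xi|^2}, \qquad \lambda_R \asymp \frac{|dz|}{y},
\end{equation}
where $\lambda_R$ is the hyperbolic metric. The means $\mean{\Psi}_y$ of a Green potential are at most $\Psi(z_0)$ and tend to $0$ with $y$. We will use the maximum principle in this form: {\em a subharmonic function $d \ge 0$ with $\liminf_{y \to 0} \mean{d}_y = 0$ vanishes identically.}

Fix a non-zero form $\omega \in A^2_1(R)$. For a finite positive measure $\mu$ on $\partial R$, let $P\mu = \int k(\cdot, \xi) \, d\mu(\xi)$. The pullback of $|\omega| e^{-P\mu}$ to the disk has the form $|H| |dz|$ with $H \in A^2_1$. By uniqueness, the solutions in Theorem \ref{canonical} are invariant under the deck group. They descend to solutions $u_{\mu, n} \nearrow u_\mu$ of
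$$
\Delta u = |\omega|^2 e^{2(u - P\mu)} \qquad \text{on } R.
$$
We write $F_\mu : \D \to \D$ for the Liouville map of $u_\mu \circ \pi$. It is an inner function whose critical set is the zero set of $\pi^* \omega$.

\begin{lemma}
\label{lipschitz}
For any two such measures, $|u_\mu - u_\nu| \le P|\mu - \nu|$.
\end{lemma}

\begin{proof}
Let $d = u_{\mu,n} - u_{\nu,n} - P|\mu - \nu|$. Where $d > 0$, we have $u_{\mu,n} - P\mu > u_{\nu,n} - P\nu$, and so $\Delta d \ge 0$. Thus $d^+$ is subharmonic. It is bounded by the Green potential $n - u_{\nu,n}$, so it vanishes. Now let $n \to \infty$, and exchange $\mu$ and $\nu$.
\end{proof}

\section{Finite bordered surfaces}
\label{sec:finite}

In this section, we prove Theorem \ref{finite-thm}. The implication (a) $\Rightarrow$ (b) is trivial, and (b) $\Rightarrow$ (d) follows from Theorem \ref{kraus-thm}. We first prove (d) $\Rightarrow$ (c), and then turn to the main implication (c) $\Rightarrow$ (a).

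Let $R' \supset \overline{R}$ be the open surface obtained by attaching a thin annulus to each boundary circle. We use three classical facts about open surfaces \cite{forster}: holomorphic line bundles are trivial, the periods of a holomorphic 1-form can be prescribed, and Runge's theorem holds on compact sets whose complements have no relatively compact components.

\subsection{Why is $C$ the zero set of a form?}

\begin{proof}[Proof of {\rm (d) $\Rightarrow$ (c)}]
By Theorems \ref{kraus-thm} and \ref{perron}, there is a largest pseudometric of curvature $-1$ with zero set $\pi^{-1}(C)$. It is invariant under the deck group, so it descends to a pseudometric $\lambda$ on $R$.

Near a boundary circle, choose a conformal coordinate $\zeta$ in which $R$ is given by $r_0 < |\zeta| < 1$. Pick $r_0 < r_1 < r_2 < 1$ so that $C$ misses $\{ r_1 \le |\zeta| \le r_2 \}$. If $m$ is large, we can find $0 < \varepsilon < 1$ such that $|\zeta|^m \lambda < \varepsilon \lambda_\D$ for $|\zeta| = r_1$ and $|\zeta|^m \lambda > \varepsilon \lambda_\D$ for $|\zeta| = r_2$. The pseudometric
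$$
\begin{cases}
\varepsilon \lambda_\D, & |\zeta| \le r_1, \\
\max (\varepsilon \lambda_\D, \, |\zeta|^m \lambda), & r_1 \le |\zeta| \le r_2, \\
|\zeta|^m \lambda, & r_2 \le |\zeta| < 1,
\end{cases}
$$
has curvature at most $-1$ on the whole disk. By Theorems \ref{perron} and \ref{kraus-thm}, the part of $C$ in $\{ |\zeta| > r_2 \}$ is the zero set of a function $H \in A^2_1$.

Do this for each boundary circle, and let $\omega_1$ be a holomorphic form on $R'$ whose zero set is the finite part of $C$ that remains. Cover $R'$ by the ends $\{ |\zeta| > r_1 \}$ and the core $R' \setminus \bigcup \{ |\zeta| \ge r_2 \}$. On the overlaps, the functions $H d\zeta / \omega_1$ are zero-free, and the line bundle that they define is trivial. After multiplication by zero-free functions on the sets of the cover, the forms $\omega_1$ and $H d\zeta$ therefore patch together. The multipliers are holomorphic across $\partial R$, so the resulting form lies in $A^2_1(R)$.
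\end{proof}

\subsection{Periods}

Assume that $z_0 \notin C$. Choose loops $\gamma_1, \dots, \gamma_p$ based at $z_0$ which avoid $C$ and form an embedded bouquet that is a deformation retract of $R$. We use the same letters for the corresponding generators of the deck group. Let $\alpha_1, \dots, \alpha_p$ be holomorphic forms on $R'$ with $\int_{\gamma_l} \alpha_k = \delta_{kl}$.

If $\omega$ is a holomorphic form on $R$ with zero set $C$, then by Runge's theorem, we can approximate $\alpha_k / \omega$ on the bouquet by functions holomorphic on $R'$. Taking linear combinations, we get holomorphic functions $\varphi_1, \dots, \varphi_p$ on $R'$ with
\begin{equation}
\label{eq:spray}
\int_{\gamma_l} \varphi_k \, \omega = \delta_{kl}.
\end{equation}
The use of such functions to correct periods is due to Gunning and Narasimhan \cite{GN}.

\begin{lemma}
\label{exact}
Suppose that {\rm (c)} holds. Every holomorphic function $f$ on $R$ with critical set $C$ is a locally uniform limit of functions $f_n$ with critical set $C$ and $df_n \in A^2_1(R)$.
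\end{lemma}

\begin{proof}
Let $\omega_0 \in A^2_1(R)$ have zero set $C$, and let $n_l$ be the winding number of $df / \omega_0$ along $\gamma_l$. The function $V = \exp ( 2\pi i \sum n_l \int \alpha_l )$ is single-valued on $R'$, and $df = V e^{\kappa} \omega_0$ with $\kappa$ holomorphic on $R$. Approximate $\kappa$ by functions $\kappa_n$ holomorphic on $R'$. Then $\omega_n = V e^{\kappa_n} \omega_0 \to df$ locally uniformly.

Choose $\varphi_k$ as in (\ref{eq:spray}) for the form $df$. The holomorphic map which sends $\tau \in \C^p$ to the periods of $e^{\sum \tau_k \varphi_k} df$ vanishes at the origin, and its derivative there is the identity. Hence the corresponding map for $\omega_n$ has a zero $\tau^{(n)} \to 0$. The forms $e^{\sum \tau^{(n)}_k \varphi_k} \omega_n$ are exact, lie in $A^2_1(R)$, have zero set $C$ and converge to $df$.
\end{proof}

\subsection{How large is the canonical solution?}

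Fix $\omega \in A^2_1(R) \setminus \{0\}$. Let $N$ be a large integer. Cut each boundary circle into $N$ equal arcs, and denote these arcs by $J_j$ and their midpoints by $\xi_j$. Implicit constants may depend on $R$ and $\omega$, but not on $N$.

The Schwarz lemma gives $u_\mu \le \log (\lambda_R / |\omega|) + P\mu$. For atomic measures, the last term can be replaced by something much smaller. This reflects the fact that finite sets are Beurling--Carleson sets, whose role in the theory was found in \cite{ivrii-inner}.

\begin{lemma}
\label{size}
If $\mu$ is supported on the points $\xi_j$ and has total mass at most $2N^2$, then
$$
\mean{|u_\mu|}_y \lesssim \log N \quad \text{for } \ \frac{1}{2N} \le y \le \frac{2}{N}, \qquad \quad \sup_{R_{1/N}} u_\mu \lesssim N \log N.
$$
\end{lemma}

\begin{proof}
Let $\Sigma = \{ P\mu > 1 \}$ and $\Psi = G[\chi_\Sigma \lambda_R^2]$. If $\delta(x)$ is the distance from $x$ to the nearest $\xi_j$, then (\ref{eq:kernel}) shows that $y \gtrsim \delta(x)^2 / N^2$ on the part of $\Sigma$ in the collar. Therefore
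\begin{equation}
\label{eq:entropy}
\Psi(z_0) \, \lesssim \, 1 + \iint_{\Sigma \cap \{ y < y_0 \}} \frac{dx \, dy}{y} \, \lesssim \, 1 + \int_{\partial R} \log \frac{N^2}{\delta(x)^2} \, dx \, \lesssim \, \log N.
\end{equation}
Set $v = \log ( \lambda_R / |\omega| )$. We claim that
\begin{equation}
\label{eq:barrier}
u_\mu \le v + 1 + \Psi.
\end{equation}
The function $d = u_{\mu,n} - v - 1 - \Psi$ tends to $-\infty$ at the zeros of $\omega$. Elsewhere, it is continuous and
$$
\Delta d = |\omega|^2 e^{2(u_{\mu,n} - P\mu)} - (1 - \chi_\Sigma) \lambda_R^2.
$$
The right hand side is non-negative on $\Sigma$. It is also non-negative on $\{ d > 0 \} \setminus \Sigma$, where $u_{\mu,n} - P\mu > v$. Thus $d^+$ is subharmonic. Since $d^+ \le (n - v)^+ \le e^{2n} |\omega|^2 / \lambda_R^2$ and $\omega \in A^2_1(R)$, we have $\int_0^{y_0} \mean{d^+}_y \, dy / y < \infty$. Hence $d^+ = 0$, and (\ref{eq:barrier}) follows by letting $n \to \infty$.

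The mean $\mean{\log |\omega / dz|}_y$ is a convex function of $y$, so it is bounded below, and $\mean{v}_y \le \log (1/y) + O(1)$. Together with (\ref{eq:entropy}) and (\ref{eq:barrier}), this gives $\mean{u_\mu}_y \lesssim \log N$ in the stated range. On the other hand, $u_\mu \ge u_{\mu, 0} \ge - G[|\omega|^2]$, so the negative part of $u_\mu$ has bounded means. This proves the first estimate.

The function $u_\mu$ is subharmonic. The mean value inequality on disks of radius $1/(2N)$ gives the second estimate on $\partial R_{1/N}$, and hence on $R_{1/N}$.
\end{proof}

Next, we choose the masses. Let $h_t$, $|t| \le \rho$, be harmonic functions on $R'$ which depend linearly on a parameter $t$ in a Euclidean ball. For a real vector $\beta = (\beta_j)$ with $\sum |\beta_j| \le \sqrt{N}$, define
\begin{equation}
\label{eq:mu}
\mu = \mu(\beta, t) = \sum_j \Bigl [ \bigl ( N^2 - h_t(\xi_j) \bigr ) \frac{|J_j|}{2\pi} + \beta_j \Bigr ] \, \delta_{\xi_j}.
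\end{equation}
When $N$ is large, every atom has positive mass $\asymp N$, and the total mass is at most $2N^2$. We call the pair $(\beta, t)$ {\em balanced} if $\beta = \beta'$, where
\begin{equation}
\label{eq:balance}
\beta'_j = \frac{1}{2\pi} \int_{J_j} u_\mu(x + i/N) \, dx.
\end{equation}

\begin{lemma}
\label{shape}
As $N \to \infty$, we have $u_\mu - P\mu = -N^2 + h_t + o(1)$, uniformly over balanced pairs and over compact subsets of $R$.
\end{lemma}

\begin{proof}
Every point of $\partial R_{1/N}$ lies within $O(1/N)$ of an atom of mass $\asymp N$. By (\ref{eq:kernel}), $P\mu \gtrsim N^2$ on $\partial R_{1/N}$, and hence on $R_{1/N}$. By Lemma \ref{size}, there is a $c > 0$ such that $0 \le \Delta u_\mu \le e^{-cN^2} |\omega|^2$ on $R_{1/N}$ for large $N$. The Riesz decomposition on $R_{1/N}$ now gives
$$
u_\mu(z) = \frac{1}{2\pi} \int_{\partial R} k_{1/N}(z,x) \, u_\mu(x + i/N) \, dx + O(e^{-cN^2})
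$$
for $z$ in a compact set. On $J_j$, we have $k_{1/N}(z,x) = k(z, \xi_j) + O(1/N)$. Since the pair is balanced, Lemma \ref{size} yields
$$
u_\mu(z) = \sum_j \beta_j \, k(z, \xi_j) + O(N^{-1} \log N).
$$
For smooth periodic functions, Riemann sums with $N$ equally spaced nodes have error $O(N^{-3})$. Applying this to $k(z, \cdot)$ and $k(z, \cdot) h_t$, we get
$$
P\mu(z) = N^2 - h_t(z) + \sum_j \beta_j \, k(z, \xi_j) + O(1/N).
$$
The lemma follows by subtraction.
\end{proof}

\subsection{Why can $F_\mu$ be made single-valued?}

\begin{lemma}
\label{single-valued}
Let $f$ be a non-constant holomorphic function on $R$ with critical set $C$ and $df \in A^2_1(R)$. For large $N$, there are holomorphic maps $I_N : R \to \D$ with critical set $C$ such that $I_N \circ \pi$ is inner and $2e^{N^2} I_N \to f - f(z_0)$ locally uniformly.
\end{lemma}

\begin{proof}
Let $\omega = df$ and choose $\varphi_k$ as in (\ref{eq:spray}). As $\omega$ is exact, we may subtract constants so that $\varphi_k(z_0) = 0$. For $t = (\tau, s) \in \C^p \times \mathbb{R}^p$, consider the holomorphic function
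$$
\eta_t(z) = \sum_k \tau_k \, \varphi_k(\pi(z)) + i \sum_k s_k \int_0^z \pi^* \alpha_k, \qquad z \in \D.
$$
The periods of the $\alpha_k$ are real, so $\re \eta_t = h_t \circ \pi$ with $h_t$ harmonic on $R'$. Define
$$
\Phi(t) = \biggl ( \int_0^{\gamma_l(0)} e^{\eta_t} \pi^* \omega, \ \ \im \eta_t(\gamma_l(0)) \biggr )_{l = 1, \dots, p} \in \ \C^p \times \mathbb{R}^p.
$$
Its entries are $\tau_l + O(|s|) + O(|t|^2)$ and $s_l$. Thus $\Phi(0) = 0$, and $\Lambda = D\Phi(0)$ is invertible. Fix $\rho > 0$ so that
\begin{equation}
\label{eq:contraction}
|t - \Lambda^{-1} \Phi(t)| \le |t| / 2, \qquad |t| \le \rho.
\end{equation}

Let $\mu = \mu(\beta, t)$ be as in (\ref{eq:mu}). The function $\psi_\mu = 2 \, dF_\mu / \pi^* \omega$ is holomorphic and zero-free on the disk. We normalize $F_\mu$ by $F_\mu(0) = 0$ and $\psi_\mu(0) > 0$, and take the branch of $\log \psi_\mu$ that is real at the origin. The monodromy is measured by
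$$
\Phi_N(\beta, t) = \Bigl ( 2 e^{N^2} F_\mu(\gamma_l(0)), \ \ \im \log \psi_\mu(\gamma_l(0)) \Bigr )_{l = 1, \dots, p}.
$$
Indeed, if $\Phi_N = 0$, then each $F_\mu \circ \gamma_l$ is a Liouville map of the same solution with the same normalization. In that case $F_\mu \circ \gamma_l = F_\mu$, and $F_\mu$ descends to $R$.

By Lemma \ref{lipschitz}, $u_\mu$ depends continuously on $(\beta, t)$ in the locally uniform topology. So does $F_\mu$, by Montel's theorem and the uniqueness of the normalized Liouville map. Hence $\Phi_N$ and the vector $\beta'$ in (\ref{eq:balance}) are continuous. By Lemma \ref{size}, $\sum |\beta_j'| \le \sqrt{N}$ for large $N$. Let $\Pi$ be the radial retraction onto $\{ |t| \le \rho \}$. By Brouwer's theorem, the map
$$
(\beta, t) \mapsto \Bigl ( \beta', \ \Pi \bigl ( t - \Lambda^{-1} \Phi_N(\beta, t) \bigr ) \Bigr )
$$
has a fixed point $(\beta^N, t_N)$ in $\{ \sum |\beta_j| \le \sqrt{N} \} \times \{ |t| \le \rho \}$.

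This pair is balanced, so Lemma \ref{shape} applies to it. In particular, $F_\mu^* \lambda_\D \to 0$, and so $F_\mu \to 0$ locally uniformly as $N \to \infty$. By (\ref{eq:liouville}),
$$
\log |\psi_\mu| = (u_\mu - P\mu) \circ \pi + \log (1 - |F_\mu|^2) = -N^2 + \re \eta_{t_N} + o(1).
$$
Both $\log \psi_\mu$ and $\eta_{t_N}$ are real at the origin, so
\begin{equation}
\label{eq:psi}
N^2 + \log \psi_\mu = \eta_{t_N} + o(1) \qquad \text{locally uniformly on } \D.
\end{equation}
It follows that $\Phi_N(\beta^N, t_N) = \Phi(t_N) + o(1)$. By (\ref{eq:contraction}), the argument of $\Pi$ has norm at most $|t_N| / 2 + o(1)$. For large $N$, this is less than $\rho$, so $\Pi$ does not move it. The fixed point equation then says that $\Phi_N(\beta^N, t_N) = 0$, and the same bound shows that $t_N \to 0$. Thus $F_\mu = I_N \circ \pi$, and (\ref{eq:psi}) gives $2e^{N^2} dI_N \to df$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{finite-thm}]
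Assume (c), and let $f$ be any holomorphic function on $R$ with critical set $C$. Such functions exist by \cite{KS}. By Lemmas \ref{exact} and \ref{single-valued}, $f - f(z_0)$ is a limit of constant multiples of maps $I : R \to \D$ with critical set $C$ and $I \circ \pi$ inner. By Frostman's theorem, there are arbitrarily small $a$ for which $(I - a)/(1 - \overline{a} I)$ is a Blaschke product. It has the same critical set as $I$. This proves (a) and the approximation statement.
\end{proof}

\section{A self-similar domain}

In this section, we prove Theorem \ref{zalcman-thm}. We choose $C$ so that a bounded function with critical set $C$ must decay near the origin almost as fast as the domain permits. At many scales, $\log (1/|f'|)$ is then close to a large multiple of the Martin function, and the critical points of the Martin function lead to a contradiction. Rescaling logarithms in this way is in the spirit of Eremenko and Sodin \cite{ES}. We begin with the local obstruction.

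\begin{lemma}
\label{saddle}
Let $f_n$ be holomorphic functions without critical points on an open disk $D$, and let $M_n \to \infty$. Suppose that $M_n^{-1} \log (1/|f_n'|)$ converges uniformly to a non-constant harmonic function $h$, and that $\sup_D |f_n / f_n'| \le e^{o(M_n)}$. Then $h$ has no critical points.
\end{lemma}

\begin{proof}
The holomorphic functions $q_n = f_n / f_n'$ and $p_n = f_n'' / f_n'$ satisfy
$$
q_n' = 1 - p_n q_n, \qquad p_n / M_n \to -2 \, \partial h.
$$
Suppose that $\partial h(s) = 0$. Choose $r, c > 0$ so that $\{ |z - s| \le 2r \} \subset D$ and $|p_n| \ge cM_n$ on $\{ r \le |z - s| \le 2r \}$ for large $n$. Let $Q(t) = \max_{|z - s| = t} |q_n|$ and $\delta = 2/(cM_n)$. From $q_n = (1 - q_n')/p_n$ and Cauchy's estimate,
$$
Q(t) \le \frac{1}{cM_n} + \frac{1}{2} \, Q(t + \delta), \qquad r \le t \le 2r - \delta.
$$
Iterating, we get $Q(r) \le 2/(cM_n) + 2^{-\lfloor r/\delta \rfloor} e^{o(M_n)} \to 0$. Hence $q_n' \to 0$ near $s$. But by Hurwitz's theorem, $p_n$ has a zero $s_n \to s$, and $q_n'(s_n) = 1$.
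\end{proof}

\subsection{The Martin function}

Let $\Omega$ be the domain (\ref{eq:omega}) and $G$ its Green's function. Write
$$
K_n = 2^{-n} K, \qquad S_n = \{ |z| = 2^{-n} \}, \qquad c_n = -2^{-n}.
$$
The disk $K_n$ lies between $S_{n+1}$ and $S_n$. Let $h$ be a subsequential limit of the functions $G(\cdot, c_n) / G(c_1, c_n)$. It is a positive harmonic function which vanishes continuously on $\partial \Omega \setminus \{0\}$ and satisfies $h(\overline{z}) = h(z)$.

For $n \ge 1$, set $h_n = \max_{S_n} h$. By Harnack's inequality, $h \asymp h_n$ on $S_n \cup S_{n+1}$. By the maximum principle, $h \le h_{n+1}$ on $\Omega \cap \{ |z| > 2^{-n-1} \}$. In this region, the harmonic measure of $\partial K_n$ is bounded below on $S_n$. Hence there is a $\theta < 1$ with
\begin{equation}
\label{eq:growth}
h_{n+1} \lesssim h_n \le \theta h_{n+1}.
\end{equation}
Comparison with logarithmic barriers at the boundary circles gives
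\begin{equation}
\label{eq:boundary}
h(z) \lesssim 2^n h_{n+1} \dist(z, \partial \Omega), \qquad 2^{-n-1} \le |z| \le 2^{-n}.
\end{equation}

We define $C$ to consist of the points $c_n$, where $n$ runs over the perfect squares $1, 4, 9, \dots$, with multiplicities
$$
m_n = \lceil h_n / n \rceil.
$$

\subsection{Why is $C$ a zero set?}

Comparing $G$ with the Green's function of $\widehat{\C} \setminus K_n$, we see that $G(\cdot, c_n) \lesssim 1$ on $S_{n-1}$. By the maximum principle, $G(\cdot, c_n) \lesssim h / h_n$ outside this circle. The series $\sum (1/n + 1/h_n)$ converges when $n$ runs over the squares, and therefore so does the potential $\Psi = \sum m_n G(\cdot, c_n)$.

Let $a_n$ be the center of $K_n$. For $\vartheta, \vartheta_0, \vartheta_1, \ldots \in [0,1)$, consider
$$
v(z) = -\Psi(z) + \vartheta \log |z| + \sum_{n \ge 0} \vartheta_n \log \biggl | \frac{z - a_{n+1}}{z - a_n} \biggr |.
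$$
On $\Omega$, the $n$-th term of the last sum is $O(2^{-n} / |z|)$, and it is non-positive if $|z| \le 2^{-n-1}$. Thus the sum converges and $v$ is bounded above.

The sum contributes $2\pi (\vartheta_{n-1} - \vartheta_n)$ to the conjugate period of $v$ around $K_n$, where $\vartheta_{-1} = 0$. We can therefore choose $\vartheta_0, \vartheta_1, \dots$ in turn so that these periods lie in $2\pi \mathbb{Z}$, and then choose $\vartheta$ to do the same for the circle $\{ |z| = 15/16 \}$. These loops generate the homology of $\Omega$. Hence $v = \log |\phi|$ for a bounded analytic function $\phi$ with zero set $C$.

\subsection{Why is $C$ not a critical set?}

Suppose that $f : \Omega \to \D$ has critical set $C$. Set
$$
f_n(z) = f(2^{-n} z) - f(c_n), \qquad W = \{ |z| > 1/2 \} \setminus \bigcup_{j \ge 0} 2^j K.
$$

\begin{lemma}
\label{blow-up}
Along a subsequence, there are $M_n \to \infty$ such that
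$$
M_n^{-1} \log (1/|f_n'|) \to h_\infty
$$
locally uniformly on $W$. The function $h_\infty$ is positive and harmonic, is symmetric in the real axis, and tends to zero at infinity and on the circles $\partial (2^j K)$.
\end{lemma}

\begin{proof}
By (\ref{eq:growth}) and (\ref{eq:boundary}), there is a $\kappa > 0$ such that $\dist(z, \partial \Omega) \ge (|z|/2)^\kappa$ wherever $h \ge 1$. By Cauchy's estimate, the superharmonic function
$$
U = \log \frac{1}{|f'|} + \kappa \log \frac{2}{|z|}
$$
is non-negative on $\{ h \ge 1 \}$. For large $n$, let $\rho_n = \min_{S_n} U / (h - 1)$. The minimum principle shows that
\begin{equation}
\label{eq:minimum}
U \ge \rho_n (h - 1) \qquad \text{on } \{ h \ge 1 \} \cap \{ |z| \ge 2^{-n} \}.
\end{equation}
In particular, $\rho_n$ is non-increasing.

Let $n$ be a large square. By Harnack's inequality, $h > 1$ on the union of the disk $\{ |z - c_n| < 2^{-n-1} \}$ and the annulus $\{ 15/16 < 2^n |z| < 17/16 \}$, so $U \ge 0$ there. As $U$ has a logarithmic pole of mass $m_n$ at $c_n$, it dominates $m_n$ times the Green's function of this union. Hence $U \gtrsim m_n$ on $S_n$, and $\rho_n \gtrsim 1/n$. By monotonicity, the last bound holds for all large $n$, and so
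$$
\sum_{N \le n < 2N} \log (\rho_n / \rho_{n+1}) = O(\log N).
$$
The terms are non-negative, and only $O(N^{3/4})$ of the indices lie within $N^{1/4}$ of a square. We can therefore pass to a subsequence along which $\rho_{n+1} / \rho_n \to 1$ and the distance from $n$ to the squares tends to infinity.

After passing to a further subsequence, $h(2^{-n} z) / h_n$ converges on $W$ to a function $h_\infty$. It has the stated properties by (\ref{eq:growth}) and (\ref{eq:boundary}). Let $M_n = \rho_n h_n$, so that $M_n \gtrsim \theta^{-n} / n$, and consider
$$
V_n(z) = M_n^{-1} \bigl [ U - \rho_{n+1} (h - 1) \bigr ] (2^{-n} z).
$$
On any relatively compact open subset of $W$, these functions are eventually harmonic, and they are non-negative by (\ref{eq:minimum}). At some point of the unit circle, $V_n \le 1 - \rho_{n+1} / \rho_n$. Since $W$ is connected, Harnack's inequality gives $V_n \to 0$. Finally, $\log (1/|f_n'(z)|) = U(2^{-n} z) + O(n)$, and $n = o(M_n)$.
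\end{proof}

\begin{proof}[End of the proof of Theorem \ref{zalcman-thm}]
On the real interval between $2^j K$ and $2^{j+1} K$, the function $h_\infty$ has an interior maximum $s$. By symmetry, $s$ is a critical point. If $j$ is large, we can find a small disk $D$ about $s$, with closure in $W \cap \{ |z| > 1 \}$, such that
$$
\max_{\overline{D}} h_\infty < \min_{|z| = 1} h_\infty.
$$

Let $0 < \varepsilon < \min_{\overline{D}} h_\infty$ and $w \in \overline{D}$. The component of $\{ |z| > 1, \ h_\infty > h_\infty(w) - \varepsilon \}$ which contains $w$ is relatively compact in $W$. By the maximum principle, it reaches the unit circle. Thus $w$ can be joined to $-1$ by a rectifiable path in $W$ on which $h_\infty > h_\infty(w) - \varepsilon$. By compactness, finitely many of these paths, followed by short segments, join $-1$ to every $z \in \overline{D}$ within $\{ h_\infty > h_\infty(z) - 2\varepsilon \}$.

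Since $f_n(-1) = 0$, we can integrate $f_n'$ along these paths and apply Lemma \ref{blow-up} to get $|f_n / f_n'| \le e^{3 \varepsilon M_n}$ on $D$ for large $n$. As $\varepsilon$ is arbitrary, this contradicts Lemma \ref{saddle}.
\end{proof}

\section{A Cantor set}

In this section, we prove Theorem \ref{cantor-thm}. The obstruction is now a residue: a locally univalent function cannot vary appreciably around both members of an isolated pair of small holes.

\subsection{A pair of holes}

For $L \ge 10$, let $X_L = \{ |z| < L, \ |z - 1| > 1/L, \ |z + 1| > 1/L \}$.

\begin{lemma}
\label{pair}
For every $\tau > 0$, there is an $L = L(\tau) \ge 10$ with the following property. If $f : X_L \to \D$ is holomorphic and has no critical points, then $|f'| < \tau L$ on at least one of the circles $\{ |z \mp 1| = 2/L \}$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples $f$ with $L \to \infty$. Implicit constants may depend on $\tau$. Let $n_\pm$ be the winding number of $f'$ along $\{ |z \mp 1| = 1 \}$.

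By Cauchy's estimate, the harmonic function $V = \log \bigl ( 3 / |(z-1) f'| \bigr )$ is non-negative for $3/(2L) \le |z - 1| \le 1$. It is $O(1)$ at some point with $|z - 1| = 2/L$. By Harnack's inequality, it is $O(1)$ on the circles of radii $2/L$ and $4/L$ about $1$. Its mean over the circle of radius $r$ has the form $\text{const} - (n_+ + 1) \log r$. Comparing $r = 2/L$ with $r = 4/L$ gives $n_+ = O(1)$. Comparing it with $r = 1$ gives $n_+ \le -1$ for large $L$. The same holds for $n_-$, so we may assume that $n_\pm$ are fixed negative integers.

Write $f' = (z-1)^{n_+} (z+1)^{n_-} e^{q}$, where $q$ is holomorphic on $X_L$. For a suitable constant $\kappa$, the function $T = \kappa \log L - \re q$ is positive on $\{ |z| \le L/2, \ |z \mp 1| \ge 3/(2L) \}$. It is $O(\log L)$ at a point with $|z - 1| = 2/L$, and hence on that circle. In each of the annuli
$$
2/L \le |z - 1| \le 1, \qquad 2/L \le |z + 1| \le 1, \qquad 3 \le |z| \le L/2,
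$$
the circular means of $T$ are constant, because $q$ is single-valued. They are $O(\log L)$ in the first annulus. By Harnack's inequality on a fixed compact set, the same is true in the other two.

The Fourier coefficients of a positive function are bounded by its mean. If $q = \sum b_k (z-1)^k$ in the first annulus, then for $k \ge 1$, we have $|b_k r^k + \overline{b_{-k}} \, r^{-k}| \lesssim \log L$ at $r = 2/L$ and $r = 1$. It follows that $|b_{-k}| \lesssim (2/L)^k \log L$. In the same way, this bound holds for the coefficient of $(z+1)^{-k}$ in the second annulus and for the coefficient of $z^k$ in the third. Up to a constant, $q$ is the sum of these three one-sided series, and they tend to zero locally uniformly on $\C \setminus \{ \pm 1 \}$.

Thus $(z-1)^{n_+} (z+1)^{n_-}$ is a limit of derivatives of single-valued functions, so its residue at $1$ vanishes. This residue is a Taylor coefficient of $(z+1)^{n_-}$ at $1$, and none of these is zero.
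\end{proof}

\subsection{The construction}

We define generations of disjoint closed disks of radius $r_k$, starting with the closed unit disk. For $k \ge 1$, let $L_k = L(2^{-k})$, choose an integer $m_k \ge 2L_k^2$, and set
$$
r_k = \frac{3 r_{k-1}}{4 m_k^2}.
$$
In each disk of generation $k-1$, take a concentric square of side $r_{k-1}$ and divide it into $m_k^2$ equal cells. In a cell with center $w$, place a {\em pair} of disks of radius $r_k$, centered at $w \pm L_k r_k$. The interior of the cell contains $\{ |z - w| \le L_k^2 r_k \}$, so every pair is surrounded by a scaled copy of $X_{L_k}$. The radii in generation $k$ add up to $(3/2)^k$. Let $E_k$ be the union of the disks of generation $k$, and let $E = \bigcap E_k$.

\begin{proof}[Proof of Theorem \ref{cantor-thm}]
Let $\sigma$ be the probability measure on $E$ which gives mass $\sigma_k = (2/3)^k r_k$ to each disk of generation $k$. For $r_k \le r \le r_{k-1}$, a disk $D(z,r)$ meets $O(1)$ disks of generation $k-1$, and $O(1 + m_k^2 r^2 / r_{k-1}^2)$ of their cells. Hence $\sigma(D(z,r)) \lesssim \sigma_k + \sigma_{k-1} r^2 / r_{k-1}^2$, and
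$$
\int \frac{d\sigma(\zeta)}{|z - \zeta|} = \int_0^\infty \frac{\sigma(D(z,r))}{r^2} \, dr \lesssim \sum_{k \ge 0} (2/3)^k.
$$
The Cauchy transform of $\sigma$ is therefore a non-constant bounded analytic function on $\C \setminus E$.

Now let $f : \C \setminus E \to \D$ be holomorphic with finitely many critical points, and fix $z \notin E$. Choose $\ell$ so large that $E_\ell$ contains neither $z$ nor any critical point. Write $2D$ for the concentric double of a disk $D$, and call a disk of generation $k > \ell$ {\em quiet} if $|f'| < 2^{-k} / r_k$ on $\partial (2D)$. By Lemma \ref{pair}, every pair contains a quiet disk. The Cauchy integral
$$
\frac{1}{2\pi i} \int_{\partial (2D)} \frac{f(\zeta)}{z - \zeta} \, d\zeta
$$
is always $O(r_k)$. Subtracting a constant from $f$, we see that it is $O(2^{-k} r_k)$ if $D$ is quiet. The constants depend on $z$, but do not grow with $\ell$.

Starting from generation $\ell + 1$, set aside the quiet disks and replace the others by their children. Stop at generation $n$. At each step, at most half of the disks survive, so the radii of the final survivors add up to at most $2^{\ell - n} (3/2)^n$. The doubles of the survivors and of the disks set aside are disjoint and cover $E$. By Cauchy's formula,
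$$
|f(z) - f(\infty)| \lesssim \sum_{k > \ell} (3/4)^k + 2^{\ell} (3/4)^n.
$$
Letting $n \to \infty$ and then $\ell \to \infty$, we conclude that $f$ is constant.
\end{proof}

\section{Further remarks and open problems}

\begin{enumerate}
\item Theorem \ref{finite-thm} also handles finitely many punctures, since bounded functions extend across them. If $R$ is a finite bordered surface and $Z \subset R$ is finite, then $C \subset R \setminus Z$ is the critical set of a bounded function on $R \setminus Z$ if and only if it does not accumulate on $Z$ and satisfies (d) on $R$.

\item Theorem \ref{zalcman-thm} rules out the expected description of critical sets in infinite connectivity, but we do not have another one to offer. For which infinitely connected domains are (b) and (d) equivalent?

\item The Blaschke products in Theorem \ref{finite-thm} are very small on compact sets. Is every holomorphic map $R \to \D$ a locally uniform limit of Blaschke products with the same critical set, without rescaling? Can these be chosen indestructible, as the products in \cite{kraus} are?

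\item Does the complement of every compact set of Hausdorff dimension greater than one carry a bounded locally univalent function?
\end{enumerate}

\end{document}
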